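\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\let\geq\geqslant
\let\leq\leqslant
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\CT}{C.T.}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The $\F_p$-Selberg integral of type $A_n$ for all parameters]
{The $\F_p$-Selberg integral of type $A_n$\\ for all parameters}
\author{Claude}
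\date{Autonomous unpublished manuscript}

\keywords{Selberg integrals, $\F_p$-integrals, Cartier operator, Jack polynomials}
\subjclass[2010]{13A35 (33C60, 05E05)}

\begin{abstract}
We evaluate the $\F_p$-Selberg integral of type $A_n$ for every $n$, for arbitrary numbers of
integration variables, and with no admissibility conditions on the parameters. The integral is
zero or an explicit product. Whenever it is nonzero, we also evaluate the integrals of the same
master polynomial over all other $p$-cycles.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Selberg's formula of 1944 evaluates a multidimensional beta integral,
\begin{multline*}
\int_{[0,1]^k}\ \prod_{i<j}|t_i-t_j|^{2\gamma}\prod_{i=1}^k t_i^{\alpha-1}(1-t_i)^{\beta-1}\,dt
\\
=\prod_{j=0}^{k-1}\frac{\Gamma(\alpha+j\gamma)\,\Gamma(\beta+j\gamma)\,\Gamma(1+(j+1)\gamma)}
{\Gamma(\alpha+\beta+(k+j-1)\gamma)\,\Gamma(1+\gamma)}\,,
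\end{multline*}
see \cite{Se,FW}. This integral belongs to the root system $A_1$. Its analog of type $A_2$ is due
to Tarasov and Varchenko \cite{TV}, and its analog of type $A_n$ is due to Warnaar \cite{Wa}.

Schechtman and Varchenko \cite{SV} constructed solutions of the Knizhnik--Zamolodchikov equations
modulo a prime $p$. They replaced the hypergeometric integrand by a polynomial, and integration by
taking the coefficient of a monomial $t_1^{l_1p-1}\cdots t_k^{l_kp-1}$. Such a coefficient is called
the $\F_p$-integral over the $p$-cycle $[l_1,\dots,l_k]_p$. Rim\'anyi and Varchenko \cite{RV1}
found the corresponding version of Selberg's formula for the $p$-cycle $[1,\dots,1]_p$. For two
integration variables, Varchenko \cite{V} treated all $p$-cycles.

The $\F_p$-Selberg integral $S_\bk(a,b,c)$ of type $A_n$ was introduced in \cite{RV2}. It is the
$\F_p$-integral, over a distinguished $p$-cycle, of a master polynomial in $n$ groups of
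$k_1,\dots,k_n$ variables. The main theorem of \cite{RV2} expresses it as a ratio of factorials
under two hypotheses. The first is $k_1>\dots>k_n$. The second is that $(a,b,c)$ is
\emph{admissible}, which requires the argument of every factorial to lie between $0$ and $p-1$.
The theorem is proved in \cite{RV2} for $n=2$ by means of dynamical difference equations. For
$n>2$ the proof is only outlined.

In this paper we remove both hypotheses and give a complete proof for all $n$, see Theorem
\ref{thm main}. Most of the nonzero values are not covered by \cite{RV2}: if $k_1>\dots>k_n$, $a>0$
and $a+k_1c<p$, then the admissible $b$ make up exactly the fraction $1/n!$ of the points
$b\in\F_p^n$ at which the integral is nonzero.

We then consider all other $p$-cycles. Whenever $S_\bk(a,b,c)\ne0$, and in a wider range as well,
the generating polynomial of the integrals over all $p$-cycles is $S_\bk(a,b,c)$ times an explicit
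weight function, see Theorem \ref{thm cycles}. Theorem \ref{thm any a} gives this generating
polynomial for arbitrary $a$, under a nondegeneracy condition on $b,c$. These two theorems do not
exhaust all parameters. The remaining cases are listed at the end of Section \ref{sec 3}.

We do not use difference equations. We show that the Cartier transform of the master polynomial
satisfies the Serre relations, in the form of vanishing conditions familiar from \cite{FS}. This
implies that $S_\bk(a,b,c)$ is always the reduction of an iterated residue over $\C$. The residue
is a contour version of Warnaar's integral, and we evaluate it by known methods: the integral
representation of Jack polynomials \cite{AMOS} and Kadell's formula \cite{Ka}. For $n=1$ this
amounts to the derivation from Morris' identity in \cite[Section 5]{RV1}. For related identities in
characteristic zero see \cite{ARW,Z}. For the other $p$-cycles we reduce modulo $p$ the
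Sekiguchi operators and the Felder--Veselov residue construction \cite{FV} of the
Baker--Akhiezer function of \cite{CV}.

Section \ref{sec 2} fixes notation and recalls Jack polynomials. The results are stated in Section
\ref{sec 3}. The residue over $\C$ is evaluated in Section \ref{sec 4}, and Theorem \ref{thm main}
is proved in Section \ref{sec 5}. Section \ref{sec 6} treats the other $p$-cycles.

\section{Preliminary remarks}\label{sec 2}

Everywhere below $p$ is an odd prime and $c$ is an integer with $0<c\leq p$.

\subsection{Factorials}
For $d\geq0$ write $z^{\ul d}=z(z-1)\cdots(z-d+1)$ and $\binom zd=z^{\ul d}/d!$. Here $z$ may be
negative. Wilson's theorem gives, in $\F_p$,
\begin{equation}\label{wilson}
i!\,(p-1-i)!=(-1)^{i+1},\qquad 0\leq i\leq p-1 .
\end{equation}

\subsection{$\F_p$-Integrals and the Cartier operator}
For $f\in\F_p[t_1,\dots,t_k]$ and $l\in\Z_{>0}^k$, the $\F_p$-integral $\int_{[l]_p}f\,dt$ is the
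coefficient of $\prod_i t_i^{l_ip-1}$ in $f$. The \emph{Cartier operator} acts on polynomials and on
Laurent series over $\F_p$ by
\[
\mc C\Big(\sum_\nu f_\nu t^\nu\Big)=\sum_\nu f_{p\nu+(p-1,\dots,p-1)}\,t^\nu .
\]
Thus $\int_{[l]_p}f\,dt$ is the coefficient of $\prod_it_i^{l_i-1}$ in $\mc Cf$. We have
\begin{equation}\label{linear}
\mc C(g^pf)=g\,\mc C(f).
\end{equation}
On polynomials, the Cartier operators in the coordinates $t_i$ and in the coordinates $x_i=1-t_i$
coincide. Indeed, both satisfy \eqref{linear}, and they agree on the monomials with all exponents
less than $p$.

\subsection{Jack polynomials}
For $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_l)$ set $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and
\[
D(x)=\prod_{i\ne j}(1-x_i/x_j)^c,\qquad \Pi(x,y)=\prod_{i,j}(1-x_i/y_j)^{-c}.
\]
We expand $\Pi$ in nonnegative powers of $x_i/y_j$, and $\CT$ denotes the constant term. Integer
vectors $\la$ are extended by zeros when needed. Set
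\[
N_l(\la)=\prod_{j=1}^l\binom{\la_j+(l-j+1)c-1}{c-1},\qquad
\chi_l(\la;z)=\prod_{j=1}^l\big(z+\la_j-(j-1)c\big).
\]
Let $P_\la$ be the monic Jack polynomials with parameter $1/c$. We need the following facts, see
\cite{St} and \cite[Sections VI.3, VI.4, VI.10]{Ma}.

\begin{enumerate}
\item[(J1)] The $P_\la$ are unitriangular in the monomial basis with respect to the dominance
order. We have $P_\la(x)=0$ if $\la$ has more than $k$ parts. The rule
$P_{\la+(1^k)}(x)=x_1\cdots x_kP_\la(x)$ holds, and it defines $P_\la(x)$ for all nonincreasing
$\la\in\Z^k$. These form a basis of the symmetric Laurent polynomials over $\Q$.

\item[(J2)] $\Pi(x,y)=\sum_\la\beta_\la P_\la(x)P_\la(y^{-1})$, where the sum is over partitions and
the $\beta_\la$ are nonzero numbers independent of $k,l$.

\item[(J3)] $\CT D(y)P_\la(y)P_\mu(y^{-1})$ is zero if $\la\ne\mu$. It equals
$l!\,N_l(\la)/\beta_\la$ if $\la=\mu$ is a partition with at most $l$ parts.

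\item[(J4)] $\displaystyle P_\la(1^k)=\prod_{1\leq i<j\leq k}
\frac{(\la_i-\la_j+(j-i+1)c-1)^{\ul c}}{((j-i+1)c-1)^{\ul c}}$.

\item[(J5)] The Sekiguchi operator
\[
\mc H_k(z)=\frac1{\Delta(x)}\sum_{w\in S_k}\sgn(w)\prod_{j=1}^k
x_{w(j)}^{k-j}\Big(z+x_{w(j)}\frac{\partial}{\partial x_{w(j)}}-(j-1)c\Big)
\]
satisfies $\mc H_k(z)P_\la=\chi_k(\la;z)P_\la$.
\end{enumerate}

For a symmetric Laurent polynomial $f(y)$ set
\[
(\mc K_{k,l}f)(x)=\CT_y\,D(y)f(y)\Pi(x,y),\qquad \mc K_{k,0}1=1 .
\]
By (J2) and (J3),
\begin{equation}\label{KP}
\mc K_{k,l}P_\la=\begin{cases} l!\,N_l(\la)\,P_\la(x),&\la_l\geq0,\\ 0,&\la_l<0,\end{cases}
\end{equation}
cf.\ \cite{AMOS}. The operators $\mc H_k(z)$ and $\mc K_{k,l}$ preserve integrality of coefficients.
Hence they also act on symmetric Laurent polynomials over $\F_p$.

The next lemma is a constant term form of Kadell's integral \cite{Ka}.

\begin{lem}\label{lem K}
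Let $\la\in\Z^k$ be a partition, $\xi_j=\la_j+(k-j)c$ and $h\in\Z$. Let $M(\la,h)$ be the constant
term of $D(x)P_\la(x)\prod_j(1-1/x_j)^{-h}$, with the last product expanded in powers of $1/x_j$.
Then
\begin{equation}\label{M}
M(\la,h)=k!\prod_{i<j}(\xi_i-\xi_j+c-1)^{\ul c}\
\prod_{j=1}^k\frac{(\la_j+h-1-(j-1)c)^{\ul{\la_j}}}{\xi_j!}\,.
\end{equation}
\end{lem}

\begin{proof}
Both sides are polynomials in $h$, so we may take $h=k'c$ with an integer $k'\geq k$. Then
$M(\la,h)=k!\,N_k(\la)P_\la(1^{k'})$ by \eqref{KP}. In (J4) the factors with $j>k$ telescope, and
\[
P_\la(1^{k'})=\prod_{i<j\leq k}(\xi_i-\xi_j+c-1)^{\ul c}\
\prod_{j=1}^k\frac{(c-1)!\,(\la_j+h-1-(j-1)c)^{\ul{\la_j}}}{(\xi_j+c-1)!}\,.
\]
It remains to multiply by $k!\,N_k(\la)=k!\prod_j\binom{\xi_j+c-1}{c-1}$.
\end{proof}

\section{$\F_p$-Selberg integral of type $A_n$}\label{sec 3}

\subsection{Parameters}
Let $\bk=(k_1,\dots,k_n)\in\Z_{>0}^n$, $a\in\Z_{\geq0}$ and $b=(b_1,\dots,b_n)\in\Z_{\geq0}^n$. Set
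$k_{n+1}=0$, $|\bk|=\sum_sk_s$, $A=a+(k_1-1)c$ and
\begin{gather*}
d_1=p-1-A,\qquad d_s=(k_{s-1}-k_s+1)c-1\quad(2\leq s\leq n),\\
m_s=b_s-d_s,\qquad \ep=\prod_{s=1}^n(-1)^{k_sd_s+ck_s(k_s-1)/2}.
\end{gather*}
Suppose that $\bk$ is nonincreasing. For $1\leq j\leq k_1$ let $r_j$ be the largest $r$ with
$k_r\geq j$. For $1\leq s\leq n$ and $1\leq j\leq k_s$ set
\begin{equation}\label{laxi}
\la^{(s)}_j=m_s+\dots+m_{r_j},\qquad \xi^{(s)}_j=\la^{(s)}_j+(k_s-j)c,\qquad
B_{s,j}=\xi^{(s)}_j+d_s .
\end{equation}
Explicitly, $B_{s,j}=b_s+\dots+b_r+(r-s)(1-c)+(k_r-j)c$ with $r=r_j$. If moreover $A<p$, define
\begin{equation}\label{R}
R_\bk(a,b,c)=\frac{\ep}{\prod_{j=1}^{k_1}(d_1+(j-1)c)!}\
\prod_{s=1}^n\Bigg(k_s!\prod_{i=1}^{k_s-k_{s+1}}(ic-1)!\
\prod_{j=1}^{k_s}\frac{(B_{s,j})^{\ul{d_s}}}{(c-1)!}\Bigg).
\end{equation}
All denominators in \eqref{R} are prime to $p$.

\subsection{Main theorem}
Consider $n$ groups of variables $t^{(r)}=(t^{(r)}_1,\dots,t^{(r)}_{k_r})$. Set
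\[
E_r=\prod_{j=1}^{k_r}\prod_{i=1}^{k_{r-1}}\big(t^{(r)}_j-t^{(r-1)}_i\big),\qquad E=E_2\cdots E_n .
\]
As in \cite{RV2}, the \emph{master polynomial} is
\[
\Phi=E^{p-c}\,\prod_{j=1}^{k_1}\big(t^{(1)}_j\big)^a\
\prod_{r=1}^n\Big(\Delta\big(t^{(r)}\big)^{2c}\prod_{j=1}^{k_r}\big(1-t^{(r)}_j\big)^{b_r}\Big).
\]
The \emph{$\F_p$-Selberg integral of type $A_n$}, denoted $S_\bk(a,b,c)\in\F_p$, is the coefficient
in $\Phi$ of
\[
\prod_{j=1}^{k_1}\big(t^{(1)}_j\big)^{p-1}\ \prod_{r=2}^n\prod_{j=1}^{k_r}\big(t^{(r)}_j\big)^{k_{r-1}p-1}.
\]

\begin{thm}\label{thm main}
Let $\bk\in\Z_{>0}^n$, $a\in\Z_{\geq0}$, $b\in\Z_{\geq0}^n$ and $0<c\leq p$ be arbitrary. If
$k_1\geq\dots\geq k_n$ and $a+(k_1-1)c<p$, then in $\F_p$
\[
S_\bk(a,b,c)=R_\bk(a,b,c).
\]
In all other cases $S_\bk(a,b,c)=0$.
\end{thm}

The theorem is proved in Section \ref{sec 5}. It shows in particular that the integral depends on
$b$ only modulo $p$.

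\begin{example}
For $\bk=(2,1)$, $d=p-1-a-c\geq0$ and all $b_1,b_2$ we have
\[
S_{(2,1)}(a,b,c)=(-1)^{c+1}\,
\frac{2\,(b_1)^{\ul d}\,(b_1+b_2+1-c)^{\ul d}\,(b_2)^{\ul{2c-1}}}{(c-1)!\,d!\,(d+c)!}\,.
\]
For $p=3$, $a=0$, $c=1$ this equals $b_1b_2(b_1+b_2)$.
\end{example}

\subsection{Relation to admissible parameters}

\begin{cor}\label{cor RV}
Let $k_1\geq\dots\geq k_n$, $A<p$ and $k_1c<p$. Then for all $b$
\begin{multline}\label{RV}
S_\bk(a,b,c)=(-1)^{|\bk|}\prod_{i=1}^{k_1}(a+(i-1)c)!\
\prod_{s=2}^n\prod_{i=1}^{k_s}(p+(i-k_{s-1}-1)c)!
\\
\times\prod_{s=1}^n\prod_{j=1}^{k_s}\frac{(jc)!}{c!}\,(B_{s,j})^{\ul{d_s}} .
\end{multline}
\end{cor}

\begin{proof}
We have $\prod_{j\leq k_s}(jc)!/c!=k_s!\prod_{j\leq k_s}(jc-1)!/(c-1)!$. By \eqref{wilson},
\begin{align*}
(-1)^{k_1}\prod_{i=1}^{k_1}(a+(i-1)c)!
&=\frac{(-1)^{k_1d_1+ck_1(k_1-1)/2}}{\prod_{j=1}^{k_1}(d_1+(j-1)c)!}\,,\\
(-1)^{k_s}\prod_{i=1}^{k_s}(p+(i-k_{s-1}-1)c)!
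&=\frac{(-1)^{k_sd_s+ck_s(k_s-1)/2}}{\prod_{j=k_{s-1}-k_s+1}^{k_{s-1}}(jc-1)!}\,.
\end{align*}
These substitutions turn the right-hand side of \eqref{RV} into \eqref{R}.
\end{proof}

The formula of \cite[Section 3]{RV2} is \eqref{RV} with $(B_{s,j})^{\ul{d_s}}$ written as
$B_{s,j}!/(B_{s,j}-d_s)!$. For $k_1>\dots>k_n$, positive integers $a,b_1,\dots,b_n,c$ are admissible
in the sense of \cite{RV2} if $A<p-1$, $k_1c<p$ and $d_s\leq B_{s,j}\leq p-1$ for all $s,j$.

\begin{cor}\label{cor count}
Let $k_1>\dots>k_n$, $a>0$ and $a+k_1c<p$. Then $S_\bk(a,b,c)\ne0$ for exactly $n!\binom{a+n}{n}$
points $b\in\{0,\dots,p-1\}^n$. Exactly $\binom{a+n}n$ of them are admissible.
\end{cor}

\begin{proof}
Write $\xi=\xi^{(1)}$ and consider the arcs $I_j=\{\xi_j,\dots,\xi_j+c-1\}$ on the circle $\Z/p$. The
arcs with $r_j=r$ fill an arc $J_r$ of length $(k_r-k_{r+1})c$ starting at $\xi_{k_r}$. Let
$J_0=\{a+k_1c,\dots,p-1\}$. We have $B_{1,j}=\xi_j+d_1$, and $B_{s,j}=\xi_j-\xi_{k_{s-1}}+c-1$ for
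$s\geq2$. Hence $(B_{s,j})^{\ul{d_s}}=0$ in $\F_p$ if and only if $I_j$ meets $J_{s-1}$. So the
integral is nonzero if and only if $J_0,\dots,J_n$ are pairwise disjoint.

The map $b\mapsto(\xi_{k_1},\dots,\xi_{k_n})$ is a bijection of $\F_p^n$. There are
$n!\binom{a+n}n$ ways to place $n$ disjoint labeled arcs of total length $k_1c$ in the complement
of $J_0$. Finally, by \eqref{laxi} admissibility means that all $m_s\geq0$ and $m_1+\dots+m_n\leq a$.
\end{proof}

\subsection{Other $p$-cycles}
Set $Q=\mc C\Phi$. The coefficients of $Q$ are the $\F_p$-integrals of $\Phi$ over all $p$-cycles.

Assume that $p>k_1\geq\dots\geq k_n$. By Theorem \ref{thm main}, these inequalities and the inequality
$A<p$ hold whenever $S_\bk(a,b,c)\ne0$. Set
\[
x^{(r)}_j=1-t^{(r)}_j,\qquad q_{r,j}=\big\lfloor \xi^{(r)}_j/p\big\rfloor .
\]
Let $\Sym$ be the average over the permutations of the variables within each group. For
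$\mu\in\Z^{k_1}$ define the \emph{weight function}
\[
W_\mu=E\cdot\Sym\Bigg(\prod_{j=1}^{k_1}\big(x^{(1)}_j\big)^{\mu_j}\
\prod_{r=2}^n\prod_{j=1}^{k_r}
\frac{\big(x^{(r)}_j/x^{(r-1)}_j\big)^{q_{r,j}}}{t^{(r)}_j-t^{(r-1)}_j}\Bigg).
\]

\begin{thm}\label{thm cycles}
Let $p>k_1\geq\dots\geq k_n$ and $a+(k_1-1)c<p$. Then for all $b$
\[
Q=S_\bk(a,b,c)\,W_{(q_{1,1},\dots,q_{1,k_1})}\,.
\]
\end{thm}

Thus in this range the vanishing of $S_\bk(a,b,c)$ implies the vanishing of the integrals over all
$p$-cycles. For admissible parameters all $q_{r,j}$ are zero.

\begin{example}
For $\bk=(2,1)$ and admissible parameters,
\[
Q=S_\bk(a,b,c)\,\big(t^{(2)}_1-\tfrac12t^{(1)}_1-\tfrac12t^{(1)}_2\big).
\]
So the integrals over $[2,1,1]_p$ and $[1,2,1]_p$ equal $-\frac12$ times the integral over
$[1,1,2]_p$, and all other integrals vanish.
\end{example}

To treat arbitrary $a$, define for $\xi\in\Z^{k_1}$
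\[
G(\xi)=\prod_{i<j}\frac{(\xi_i-\xi_j+c-1)^{\ul{2c-1}}}{(c-1)!}\
\prod_{j=1}^{k_1}\frac{(-1)^{\xi_j+(j-1)c}\,(a+(j-1)c)!}{\xi_j!\,(A-\xi_j)!}
\]
if $0\leq\xi_j\leq A$ for all $j$, and $G(\xi)=0$ otherwise. This is an integer by Lemma
\ref{lem J} below. Define also the integers
\[
\mc N_0=\prod_{r\,:\,k_r=k_{r+1}}N_{k_r}\big(\la^{(r+1)}\big),\qquad
\mc N=\prod_{r=1}^n\ \prod_{k_{r+1}<i<k_r}N_i\big(\la^{(r+1)}\big),
\]
where $\la^{(n+1)}=0$. They do not depend on $a$.

\begin{thm}\label{thm any a}
Let $p>k_1\geq\dots\geq k_n$ and $\mc N\ne0$ in $\F_p$. Then for every $a\geq0$
\[
Q=\ep\,k_1!\cdots k_n!\,\frac{\mc N_0}{\mc N}\sum_{\mu\in\Z^{k_1}}G\big(\xi^{(1)}-p\mu\big)\,W_\mu\,.
\]
\end{thm}

We have $\mc N=1$ if $c=1$, and also if $k_n\leq2$ and $k_r-k_{r+1}\leq1$ for $r<n$. The latter
family includes the case $\bk=(2)$ of \cite{V}. Theorems \ref{thm cycles} and \ref{thm any a} are
proved in Section \ref{sec 6}.

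\begin{rem}
We do not evaluate $Q$ if $\bk$ fails to be nonincreasing, if $k_1\geq p$, or if both $A\geq p$ and
$p\mid\mc N$. In these cases $S_\bk(a,b,c)=0$ by Theorem \ref{thm main}, but $Q$ may be nonzero. For
example, $Q=-(t_1+t_2+t_3)$ for $p=3$, $\bk=(3)$, $(a,b,c)=(0,1,1)$.
\end{rem}

\section{The $A_n$-type residue over $\C$}\label{sec 4}

\subsection{The residue as a constant term}
Consider a rational function whose denominator is a product of factors $t^{(r)}_j$, $1-t^{(r)}_j$
and $t^{(r)}_j-t^{(r-1)}_i$. Give $t^{(r)}_j$ the weight $n+1-r$ and expand the function in
increasing weights, that is, in the domain $|t^{(1)}|\ll\dots\ll|t^{(n)}|\ll1$. Denote by $\Res$ the
coefficient of $\prod_{r,j}(t^{(r)}_j)^{-1}$. This operation is defined over $\Z$ and commutes with
reduction modulo $p$. We apply it to
\[
F=\Phi\big/\big(E\,t^{(1)}_1\cdots t^{(1)}_{k_1}\big)^p .
\]

Let $x^{(r)}_j=1-t^{(r)}_j$ and $\pi_r=\prod_jx^{(r)}_j$. For $h\in\Z$ set
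\[
\Theta_h=\prod_{j=1}^{k_1}\big(1-1/x^{(1)}_j\big)^{-h}\ \prod_{r=1}^n\pi_r^{m_r}D\big(x^{(r)}\big)\
\prod_{r=2}^n\Pi\big(x^{(r-1)},x^{(r)}\big).
\]
We have $\Delta(t^{(r)})^{2c}=(-1)^{ck_r(k_r-1)/2}\pi_r^{(k_r-1)c}D(x^{(r)})$ and
\[
\sum_sk_sd_s\equiv|\bk|+k_1(p-a)+c\sum_{s\geq2}k_{s-1}k_s\pmod 2 .
\]
Therefore, as rational functions,
\begin{equation}\label{FT}
\pi_1\cdots\pi_n\,F=(-1)^{|\bk|}\,\ep\,\Theta_{p-a}\,.
\end{equation}

\begin{lem}\label{lem res}
The integer $\Res F$ depends polynomially on $b\in\Z_{\geq0}^n$. It equals $\ep\,\CT\Theta_{p-a}$,
where $\Theta_{p-a}$ is expanded in the domain $1\ll|x^{(1)}|\ll\dots\ll|x^{(n)}|$.
\end{lem}

\begin{proof}
The function $F$ is the product of $\prod_{r,j}(1-t^{(r)}_j)^{b_r}$ and a homogeneous function
independent of $b$. So only the terms of one fixed degree in the first factor contribute to the
residue. Their coefficients are polynomials in $b$.

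Since $F$ has no poles at $t^{(r)}_j=1$, the residue is the integral of $F\,dt/(2\pi i)^{|\bk|}$ over
the torus $|t^{(r)}_j|=10^r$. Move the common center of these circles from $0$ to $1$. No pole is
crossed. Now substitute $t=1-x$ and use \eqref{FT}.
\end{proof}

\subsection{Evaluation of the residue}

\begin{thm}\label{thm C}
Let $A<p$. Then $\Res F=R_\bk(a,b,c)$ in $\Q$ if $\bk$ is nonincreasing, and $\Res F=0$ otherwise.
\end{thm}

\begin{proof}
Both sides are polynomials in $b$, so we may assume that all $m_s>0$. We take the constant term of
$\Theta_h$ successively in $x^{(n)},x^{(n-1)},\dots$. If $k_s\geq\dots\geq k_n$, then by \eqref{KP}
and (J1) the groups $x^{(n)},\dots,x^{(s+1)}$, together with the factor $\pi_s^{m_s}$, contribute
\[
P_{\la^{(s)}}\big(x^{(s)}\big)\prod_{r>s}k_r!\,N_{k_r}\big(\la^{(r)}\big).
\]
Here $\la^{(s)}=\la^{(s+1)}+(m_s^{k_s})$ is a partition with exactly $k_s$ parts. If $k_{s-1}<k_s$,
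the next step gives zero by (J1). This proves the second statement.

For nonincreasing $\bk$ we obtain, for any $h\in\Z$,
\begin{equation}\label{CTT}
\CT\Theta_h=M\big(\la^{(1)},h\big)\prod_{s=2}^nk_s!\,N_{k_s}\big(\la^{(s)}\big).
\end{equation}
Take $h=p-a$ and $\xi=\xi^{(1)}$ in \eqref{M}. The last product in \eqref{M} becomes
\[
\prod_{j=1}^{k_1}\frac{(B_{1,j})^{\ul{d_1}}}{(d_1+(k_1-j)c)!}\,.
\]
In the first product of \eqref{M}, the pairs with $r_i=r_j=s$ have $\xi_i-\xi_j=(j-i)c$ and contribute
$\prod_{i=1}^{k_s-k_{s+1}}(ic-1)!/(c-1)!$. Every other pair satisfies $i\leq k_s<j\leq k_{s-1}$ for
exactly one $s\geq2$, and then
\begin{equation}\label{diff}
\xi_i-\xi_j=\xi^{(s)}_i+(j-k_s)c .
\end{equation}
For fixed $s$ and $i$ these pairs contribute the product of all integers from $\xi^{(s)}_i+c$ to
$B_{s,i}$. Multiplying by the $i$-th factor of $N_{k_s}(\la^{(s)})$, which is
$(\xi^{(s)}_i+c-1)^{\ul{c-1}}/(c-1)!$, we get $(B_{s,i})^{\ul{d_s}}/(c-1)!$. Altogether $(c-1)!$
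occurs $|\bk|$ times in the denominator, and $\ep\,\CT\Theta_{p-a}$ is the product \eqref{R}.
\end{proof}

\section{The $A_n$-type Selberg integral over $\F_p$}\label{sec 5}

\subsection{Relations between $\F_p$-integrals}
In this section $\bk,a,b$ are arbitrary and $Q=\mc C\Phi$.

\begin{lem}\label{lem serre}
For $2\leq r\leq n$, $i\ne i'$ and any $j$, the polynomial $Q$ becomes zero under the substitution
\begin{equation}\label{wheel}
t^{(r-1)}_i=t^{(r-1)}_{i'}=t^{(r)}_j .
\end{equation}
\end{lem}

\begin{proof}
Let $v=t^{(r)}_j-t^{(r-1)}_i$ and $v'=t^{(r)}_j-t^{(r-1)}_{i'}$. The master polynomial is divisible by
$(v-v')^{2c}(vv')^{p-c}$, which is homogeneous of degree $2p$ in $v,v'$. Hence
$\Phi=v^pf+(v')^pf'$ with polynomials $f,f'$. By \eqref{linear}, $Q=v\,\mc Cf+v'\,\mc Cf'$.
\end{proof}

\begin{thm}\label{thm red}
In $\F_p$ we have
\[
S_\bk(a,b,c)=\Res\frac{Q}{E\,t^{(1)}_1\cdots t^{(1)}_{k_1}}=\Res F .
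\]
\end{thm}

\begin{proof}
The second equality follows from \eqref{linear}, because $\mc C$ preserves the coefficient of
$\prod_{r,j}(t^{(r)}_j)^{-1}$.

To prove the first, set $Q_1=Q$ and
\[
Q_r=Q_{r-1}\big|_{t^{(r-1)}=0}\ \Big/\ \prod_{j=1}^{k_r}\big(t^{(r)}_j\big)^{k_{r-1}-1},
\qquad r=2,\dots,n .
\]
We claim that $Q_r$ is a polynomial in $t^{(r)},\dots,t^{(n)}$ which vanishes under all substitutions
\eqref{wheel} among these variables. For $r=1$ this is Lemma \ref{lem serre}.

Assume the claim for $r-1$ and fix $j$. Write $Q_{r-1}$ as a polynomial in
$v_i=t^{(r)}_j-t^{(r-1)}_i$, $i=1,\dots,k_{r-1}$, and in $t^{(r)},\dots,t^{(n)}$. It vanishes when
any two of the $v_i$ vanish. So each of its monomials contains at least $k_{r-1}-1$ of the $v_i$.
At $t^{(r-1)}=0$ all $v_i$ become $t^{(r)}_j$. Hence $Q_r$ is a polynomial. The remaining vanishing
conditions survive both the restriction and the division by a monomial. This proves the claim.

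The element $S_\bk(a,b,c)$ is the coefficient of $\prod_{r\geq2}\prod_j(t^{(r)}_j)^{k_{r-1}-1}$ in $Q$,
so it equals $Q_n(0)$. On the other hand, let
\[
T_r=Q_r\big/\big(E_{r+1}\cdots E_n\,t^{(r)}_1\cdots t^{(r)}_{k_r}\big).
\]
The expansion of $1/E_r$ contains only nonnegative powers of $t^{(r-1)}$, and
$E_r|_{t^{(r-1)}=0}=\prod_j(t^{(r)}_j)^{k_{r-1}}$. So the residue of $T_{r-1}$ in the variables
$t^{(r-1)}$ is $T_r$. Thus $\Res T_1=Q_n(0)$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
Every monomial of $\Phi$ has total degree at least $k_1A$ in the variables $t^{(1)}$. If $A\geq p$,
this exceeds $k_1(p-1)$, and $S_\bk(a,b,c)=0$. If $A<p$, apply Theorems \ref{thm red} and
\ref{thm C}. \qed

\section{Integrals over other $p$-cycles}\label{sec 6}

In this section $p>k_1\geq\dots\geq k_n$. Rational functions of the variables $x^{(r)}_j$ are expanded
in the domain $|x^{(1)}|\ll\dots\ll|x^{(n)}|$.

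\subsection{Reformulation}
Write $\Theta_{-a}=\sum_\nu\theta_\nu x^\nu$ over $\F_p$ and set $\Omega=\sum_\nu\theta_{p\nu}x^\nu$.
Multiplying \eqref{FT} by $\prod_j(1-1/x^{(1)}_j)^p$ gives
\[
\Theta_{-a}=(-1)^{|\bk|-k_1}\ep\,\pi_1\cdots\pi_n\,\Phi/(E\pi_1)^p .
\]
Since $Q$ is also the Cartier transform of $\Phi$ in the coordinates $x$, we get
\[
\Omega=(-1)^{|\bk|-k_1}\ep\,\pi_2\cdots\pi_n\,Q/E .
\]
Thus Theorem \ref{thm any a} is equivalent to the identity
\begin{equation}\label{Om}
\mc N\,\Omega=k_1!\cdots k_n!\ \mc N_0\,\Sym(\rho Z)
\end{equation}
for $\mc N\neq0$, where
\[
\rho=\sum_\mu G\big(\xi^{(1)}-p\mu\big)\big(x^{(1)}\big)^\mu,\qquad
Z=\prod_{r=2}^n\prod_{j=1}^{k_r}
\frac{\big(x^{(r)}_j/x^{(r-1)}_j\big)^{q_{r,j}}}{1-x^{(r-1)}_j/x^{(r)}_j}\,.
\]
We shall prove \eqref{Om} for all $m=(m_1,\dots,m_n)\in\Z^n$ and $a\geq0$, regarded as independent
parameters.

Both sides are symmetric in each group of variables, and $k_1<p$. So they are determined by their
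constant terms against the products $g=g_1(x^{(1)})\cdots g_n(x^{(n)})$ of symmetric Laurent
polynomials over $\F_p$. Let
\[
L(f)=\CT D(x)f(x)\prod_{j=1}^{k_1}(1-1/x_j)^a .
\]
Since $\CT g\,\Omega=\CT g^p\,\Theta_{-a}$, we have
\begin{equation}\label{f}
\CT g\,\Omega=L(f_1),\qquad\text{where}\quad f_{n+1}=1,\quad
f_r=g_r^p\,\pi_r^{m_r}\,\mc K_{k_r,k_{r+1}}f_{r+1}.
\end{equation}
For $\xi\in\Z^l$ let $\tau_\xi$ be the linear map which sends $\prod_{j\leq l}y_j^{-\nu_j}$ to
$\prod_{j\leq l}x_j^{-\nu_j}$ if $p\nu_j\leq\xi_j$ for all $j$, and to zero otherwise. Expanding the
geometric series in $Z$, we find
\begin{equation}\label{u}
\CT g\,\Sym(\rho Z)=\CT\rho\,u_1,\qquad\text{where}\quad u_{n+1}=1,\quad
u_r=g_r\cdot\tau_{\xi^{(r+1)}}u_{r+1}.
\end{equation}

\subsection{Sekiguchi operators modulo $p$}
A symmetric Laurent polynomial $f$ over $\F_p$ in $l$ variables has \emph{type} $\la\in\Z^l$ if
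$\mc H_l(z)f=\chi_l(\la;z)f$ identically in $z$.

\begin{lem}\label{lem type}
\textup{(i)} The polynomial $f_r$ has type $\la^{(r)}$.

\textup{(ii)} If $f$ has type $\la\in\Z^l$ and $k>l$, then
\[
\mc K_{k,k-1}\cdots\mc K_{l+1,l}\,f=\Big(\prod_{l<i<k}i!\,N_i(\la)\Big)\,\mc K_{k,l}f .
\]
\end{lem}

\begin{proof}
For $k\geq l$, evaluation on the Jack basis gives
\[
\mc H_k(z)\,\mc K_{k,l}=\prod_{j=l+1}^k(z-(j-1)c)\cdot\mc K_{k,l}\,\mc H_l(z).
\]
This identity reduces modulo $p$. Multiplication by $\pi_r^{m_r}$ adds $m_r$ to each entry of the
type. Multiplication by $g_r^p$ commutes with $\mc H_{k_r}(z)$ over $\F_p$. This proves (i).

For $\la\in\Z^l$ and $i>l$ we have
\[
N_i(\la)=\frac1{((c-1)!)^i}\prod_{z=(i-1)c+1}^{ic-1}\Big(\chi_l(\la;z)\prod_{j=l+1}^i(z-(j-1)c)\Big).
\]
Replace $\chi_l(\la;z)$ by $\mc H_l(z)$ to get an operator $\hat N_i$ whose denominators are prime to
$p$. By \eqref{KP}, $\mc K_{k,k-1}\cdots\mc K_{l+1,l}=\mc K_{k,l}\prod_{l<i<k}i!\,\hat N_i$ on the Jack
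basis. Reduce this identity modulo $p$ and apply it to $f$.
\end{proof}

\begin{lem}\label{lem van}
If $A<p$ and $\mc N=0$ in $\F_p$, then $\Omega=0$.
\end{lem}

\begin{proof}
Let $k=k_1$ and $\eta_j=\la^{(1)}_j-(j-1)c$. Some $N_i(\la^{(r+1)})$ with $k_{r+1}<i<k_r$ is divisible by
$p$. For this $i$ we have $\la^{(1)}_i=\la^{(1)}_{i+1}$, and $\la^{(r+1)}_j=\la^{(1)}_j-\la^{(1)}_i$ for
$j\leq i$. So there are $j\leq i$ and $0<e<c$ such that
\[
\eta_j\equiv\eta_i-e,\qquad \eta_{i+1}\equiv\eta_i-c\pmod p .
\]
Here $c<p$, because $k\geq2$ and $A<p$. Hence at least two of the gaps between cyclically consecutive
points of the set $\{\eta_1,\dots,\eta_k\}\subset\Z/p$ are shorter than $c$.

Let $\mu$ be a partition contained in the rectangle $(a^k)$. The integers $\mu_j-(j-1)c$ lie in an
interval of length $A<p$ and differ by at least $c$. So at most one of their cyclic gaps is shorter
than $c$. It follows that $\chi_k(\mu;z)\ne\chi_k(\la^{(1)};z)$ in $\F_p[z]$. Choose a power of $z$ at
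which these polynomials differ. Let $H_\mu$ be its coefficient in $\mc H_k(z)$, and let
$\kappa_\mu\in\Z$ be its coefficient in $\chi_k(\mu;z)$.

By (J1), $\prod_j(1-x_j)^a$ is a combination of the $P_\mu$ with $\mu\subset(a^k)$. By (J3), $L$ kills
all other elements of the Jack basis. Thus $L\circ\prod_{\mu\subset(a^k)}(H_\mu-\kappa_\mu)=0$ over
$\Z$, and so over $\F_p$. By Lemma \ref{lem type}(i), this product of operators multiplies $f_1$ by a
nonzero scalar. Therefore $L(f_1)=0$ for every $g$.
\end{proof}

\subsection{Iterated residues}
Call $\Psi\in\Z[y_1^{\pm1},\dots,y_l^{\pm1}]$ \emph{special with exponent} $\xi\in\Z^l$ if
\begin{enumerate}
\item[(a)] $\Psi+s_{ij}\Psi$ is divisible by $(y_i-y_j)^{2c}$ for every transposition $s_{ij}$;
\item[(b)] for each $j$, all exponents of $y_j$ in $\Psi$ lie in $[\xi_j-(l-1)c,\ \xi_j]$.
\end{enumerate}
Let $x=(x_1,\dots,x_k)$, where $k=l$ or $k=l+1$. For a Laurent polynomial $\varphi$ in one variable set
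\[
\ell_i(\varphi)=\Res_{y=x_i}\frac{\varphi(y)\,y^{kc-1}\,dy}{\prod_{j=1}^k(y-x_j)^c}\,,\qquad i=1,\dots,k .
\]
Following \cite{FV}, define
\[
\mc R\Psi=D(x)\,(\ell_1\otimes\dots\otimes\ell_l)\Psi,
\]
where the $j$-th tensor factor acts on the variable $y_j$.

\begin{lem}\label{lem special}
Let $\Psi$ be special with exponent $\xi$.

\textup{(i)} If two of the indices $i_1,\dots,i_l$ coincide, then
$(\ell_{i_1}\otimes\dots\otimes\ell_{i_l})\Psi=0$.

\textup{(ii)} $\mc R\Psi$ is special. Its exponent is $\xi$ if $k=l$, and $(\xi_1+c,\dots,\xi_l+c,0)$ if
$k=l+1$.
\end{lem}

\begin{proof}
Let $i_j=i_{j'}=i$. The functional in (i) takes equal values on $\Psi$ and $s_{jj'}\Psi$. It kills their
sum, because $(y_j-y_{j'})^{2c}$ lies in the ideal generated by $(y_j-x_i)^c$ and $(y_{j'}-x_i)^c$.
This proves (i).

The function $\ell_i(\varphi)$ is an integer Laurent polynomial divided by
$\prod_{i'\ne i}(x_i-x_{i'})^{2c-1}$. By the residue theorem $\sum_i\ell_i(\varphi)$ is a Laurent
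polynomial. So $(\ell_i+\ell_{i'})(\varphi)$ has no pole along $x_i=x_{i'}$.

Let $f=(\ell_1\otimes\dots\otimes\ell_l)\Psi$ and $i<i'$. Suppose that $i'\leq l$. By (i) we may replace
the factor $\ell_{i'}$ by $\ell_i+\ell_{i'}$ without changing $f$. So the pole of $f$ along
$x_i=x_{i'}$ has order at most $2c-1$. Replacing both $\ell_i$ and $\ell_{i'}$ by their sum gives
$f+s_{ii'}f$, which therefore has no pole there. If $i'=l+1$, the bound on the pole is immediate, and
$f+s_{ii'}f$ is obtained by replacing $\ell_i$ by $\ell_i+\ell_{i'}$. Hence $Df$ is an integer Laurent
polynomial satisfying (a).

As a function of $x_i$, the residue $\ell_i(y^N)$ has order at least $N+(k-1)c$ at zero and degree at
most $N$ at infinity. For $i'\ne i$, the residue $\ell_{i'}(y^N)$ has order at least $0$ and degree at
most $-c$ in $x_i$. The factor $D$ has order $-(k-1)c$ and degree $(k-1)c$. So for $i\leq l$ the
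exponents of $x_i$ in $Df$ lie in $[\xi_i-(l-1)c,\ \xi_i+(k-l)c]$. For $i=k=l+1$ they lie in
$[-(k-1)c,\,0]$. This proves (b).
\end{proof}

\begin{lem}\label{lem step}
Let $\Psi$ be special with exponent $\xi$. Let $f,u$ be Laurent polynomials over $\F_p$ such that
$D(y)f=\sum_{w\in S_l}w(u^p\Psi)$. Then for $k\in\{l,l+1\}$
\[
D(x)\,\mc K_{k,l}f=l!\sum_{w\in S_k}w\big((\tau_\xi u)^p\,\mc R\Psi\big).
\]
If $u=1$ and all $\xi_j\geq0$, the same statement holds over $\Z$.
\end{lem}

\begin{proof}
We have $\mc K_{k,l}f=l!\,\CT_y u^p\Psi\,\Pi(x,y)$. Consider a monomial $y^{-\nu}$ of $u$. If
$p\nu_j>\xi_j$ for some $j$, then $y^{-p\nu}\Psi\,\Pi$ contains only negative powers of $y_j$, and its
constant term is zero.

Otherwise all exponents in $y^{-p\nu}\Psi$ exceed $-kc$. For $N>-kc$ the constant term of
$y^N\prod_i(1-x_i/y)^{-c}$ is $\sum_i\ell_i(y^N)$, since there is no residue at $y=0$. Further,
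$\ell_i(y^{\pm p}\varphi)\equiv x_i^{\pm p}\ell_i(\varphi)$ modulo $p$, because
$y^p-x_i^p\equiv(y-x_i)^p$ and $c\leq p$. Hence
\[
\CT_y y^{-p\nu}\Psi\,\Pi\equiv\sum_{i_1,\dots,i_l}x_{i_1}^{-p\nu_1}\cdots x_{i_l}^{-p\nu_l}\,
(\ell_{i_1}\otimes\dots\otimes\ell_{i_l})\Psi ,
\]
with equality over $\Z$ if $\nu=0$. By Lemma \ref{lem special}(i), only sequences of distinct indices
contribute. Since $k\leq l+1$, each of them is $(w(1),\dots,w(l))$ for a unique $w\in S_k$.
\end{proof}

\subsection{The case $k_r-k_{r+1}\leq1$}\label{sec small}
Assume that $k_r-k_{r+1}\in\{0,1\}$ for $r=1,\dots,n$. Set $\Psi_{n+1}=1$ and
$\Psi_r=\pi_r^{m_r}\mc R\Psi_{r+1}$, where $\mc R$ passes from $k_{r+1}$ to $k_r$ variables. By Lemma
\ref{lem special}, $\Psi_r$ is special with exponent $\xi^{(r)}$. Write $k=k_1$, $\xi=\xi^{(1)}$ and
$x=x^{(1)}$.

\begin{lem}\label{lem J}
\textup{(i)} The coefficients of $x^{-\xi}\Psi_1$ are polynomials in $m$ over $\Z[1/(c-1)!]$.

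\textup{(ii)} For all $m\in\Z^n$ and $a\geq0$ we have
\begin{equation}\label{J}
\CT\Psi_1\prod_{j=1}^k(1-1/x_j)^a=\mc N_0\,G(\xi).
\end{equation}
In particular, taking $\bk=(k,k-1,\dots,1)$, we see that all values of $G$ are integers.
\end{lem}

\begin{proof}
The function $x_i^{-N}\ell_i(y^N)$ is a combination of $\binom N0,\dots,\binom N{c-1}$ with coefficients
in $\Z[x^{\pm1},\Delta^{-1}]$ independent of $N$. Suppose that (i) holds for $\Psi_{r+1}$. Then
$x^{-\xi^{(r)}}\Psi_r$ is a polynomial in $m$ with coefficients in
$\Z[1/(c-1)!][x^{\pm1},\Delta^{-1}]$. Its values at all integer $m$ are Laurent polynomials, so its
coefficients are Laurent polynomials too. This proves (i) by induction.

By (b), both sides of \eqref{J} vanish unless $0\leq\xi_j\leq A$ for all $j$. In that range, for
$0\leq e\leq(k-1)c$,
\[
\binom a{\xi_j-e}=\frac{a!}{\xi_j!\,(A-\xi_j)!}\,(\xi_j)^{\ul e}\,(A-\xi_j)^{\ul{(k-1)c-e}} .
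\]
Divide \eqref{J} by $\prod_j(-1)^{\xi_j}a!/(\xi_j!\,(A-\xi_j)!)$. By (i), both sides become polynomials
in $(m,a)$. So it suffices to treat the Zariski dense set where all $m_r>0$ and $a\geq\sum_rm_r$.

On this set, Lemma \ref{lem step} over $\Z$ shows that $\CT\Theta_{-a}$ is $k_1!\cdots k_n!$ times the
left-hand side of \eqref{J}. By \eqref{CTT}, that side equals
\[
\frac{M(\la^{(1)},-a)}{k!}\ \prod_{s=2}^nN_{k_s}\big(\la^{(s)}\big).
\]
The factors with $k_{s-1}=k_s$ give $\mc N_0$. By \eqref{diff}, the factors with $k_{s-1}=k_s+1$ give
$\prod_{i<j}\binom{\xi_i-\xi_j-1}{c-1}$. Finally, for $\la=\la^{(1)}$,
\[
(\la_j-a-1-(j-1)c)^{\ul{\la_j}}=(-1)^{\la_j}\,\frac{(a+(j-1)c)!}{(A-\xi_j)!}\,.
\]
Now \eqref{M} gives \eqref{J}.
\end{proof}

We deduce \eqref{Om} in the present case. Let $\mu\in\Z^k$. The numbers $r_1,\dots,r_k$ are distinct, so
there is $m'\equiv m$ modulo $p$ with $\xi^{(1)}(m')=\xi-p\mu$. By Lemma \ref{lem J}(i),
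$x^{-p\mu}\Psi_1(m)\equiv\Psi_1(m')$. Also $\mc N_0(m')\equiv\mc N_0(m)$. By Lemma \ref{lem J}(ii), the
coefficient of $x^{p\mu}$ in $\Psi_1\prod_j(1-1/x_j)^a$ is therefore $\mc N_0\,G(\xi-p\mu)$ in $\F_p$.

Repeated application of Lemma \ref{lem step} gives $Df_1=k_2!\cdots k_n!\sum_ww(u_1^p\Psi_1)$. Hence
\begin{equation}\label{Lf}
L(f_1)=k_1!\cdots k_n!\,\CT u_1^p\,\Psi_1\prod_j(1-1/x_j)^a=k_1!\cdots k_n!\ \mc N_0\,\CT\rho\,u_1 .
\end{equation}
Since $\mc N=1$ here, \eqref{f} and \eqref{u} give \eqref{Om}.

\subsection{Proof of Theorem \ref{thm any a}}
For each $r=1,\dots,n$, insert between $k_r$ and $k_{r+1}$, in decreasing order, all integers $i$ with
$k_{r+1}<i<k_r$. Give each new group of variables the exponent $m=0$ and the test polynomial $g=1$.
The new sequence satisfies the assumption of Section \ref{sec small}, so \eqref{Lf} holds for it.

The vectors $\la^{(r)},\xi^{(r)}$ of the old groups do not change, and neither do $\rho$ and $\mc N_0$.
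For a new group of size $i$, the entries of $\xi$ are $\xi^{(r+1)}_j+(i-k_{r+1})c$ for $j\leq k_{r+1}$,
and $(i-j)c\geq0$ for $j>k_{r+1}$. So the new truncations $\tau$ remove nothing, and $u_1$ does not
change.

By Lemma \ref{lem type}, $f_1$ is multiplied by $\mc N\prod i!$, where the product is over the inserted
integers. Canceling $\prod i!$ in \eqref{Lf}, we obtain for the original sequence
\[
\mc N\,L(f_1)=k_1!\cdots k_n!\ \mc N_0\,\CT\rho\,u_1 .
\]
This proves \eqref{Om} and the theorem. \qed

\subsection{Proof of Theorem \ref{thm cycles}}
If $\mc N=0$ in $\F_p$, then $Q=0$ by Lemma \ref{lem van}. Its coefficient $S_\bk(a,b,c)$ is then zero
too, and the theorem holds.

Let $\mc N\ne0$. Since $A<p$, the number $G(\xi^{(1)}-p\mu)$ vanishes unless
$\mu=(q_{1,1},\dots,q_{1,k_1})$. By Theorem \ref{thm any a}, $Q=\gamma W_\mu$ for this $\mu$ and some
$\gamma\in\F_p$. The function $W_\mu/(E\,t^{(1)}_1\cdots t^{(1)}_{k_1})$ is an average of terms which,
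expanded as in Section \ref{sec 4}, have the form
\[
\prod_{r,j}\big(t^{(r)}_j\big)^{-1}\,\big(1+\text{terms of positive weight}\big).
\]
So its residue is $1$. By Theorem \ref{thm red}, $\gamma=S_\bk(a,b,c)$. \qed

\end{document}
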